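# What obstacles can do to a crowd: exact relaxation of measure sweeping processes and Braess's paradox

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which crowd motions can be produced by obstacles in the measure sweeping model of Maltugueva and Pogodaev. For every Lipschitz nonlocal field and every dimension $d\ge2$, the closure of the set of motions among obstacles of speed at most $M>0$ is the solution set of an explicit convex differential inclusion. For fixed obstacles in congestion models we give a second exact description, in terms of routes that in the plane cannot cross. Environment optimization thus becomes a control problem without obstacles. As an application, we prove Braess's paradox in a straight corridor under arbitrarily weak congestion, compute the optimal gain to leading order, and find the largest factor by which a fixed obstacle can shorten the evacuation there.

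*2020 Mathematics Subject Classification:* 35Q49, 49J45, 49J53, 49Q10.

## 1 Introduction

An obstacle can only restrict a pedestrian, and yet a well placed obstacle may shorten an evacuation. Hughes [16] proposed this effect as the counterpart of Braess's paradox for crowds. Simulations show it in several macroscopic models [3, 9, 11, 12] and fail to show it in others [18]. The search for the best obstacles is called environment optimization [11, 12].

Maltugueva and Pogodaev [17] gave this problem a rigorous setting by extending the measure sweeping processes of [13] to nonconvex regions and nonlocal velocities. They proved well-posedness, showed that a best fixed obstacle exists under a curvature bound, and observed the paradox numerically. This leaves open what the best obstacle does, how much it gains, and whether it gains anything. The related control theory does not answer these questions. Optimality conditions with the moving set as the control concern single trajectories and special families of sets [8]. In [6] the control is a repelling agent, and in the relaxation results of [5, 7, 14] it acts on the velocity field.

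Our goal is to describe all motions that obstacles of unrestricted shape can produce. The model of [17] is

$$
\partial_t\rho_t+\nabla\cdot(v_t\rho_t)=0,\qquad v_t(x)\in\mathscr V(\rho_t)(x)-N_{\boldsymbol C(t)}(x),\qquad \operatorname{spt}\rho_t\subset\boldsymbol C(t). \tag{1.1}
$$

Here $\boldsymbol C(t)$ is the region left free by the obstacles and $N$ is the proximal normal cone. The inclusion holds for a.e. $t\in[0,T]$ and $\rho_t$-a.e. $x$. We assume throughout:

- $(\mathbf A_1)$ The map $(\mu,x)\mapsto\mathscr V(\mu)(x)$ is bounded by $L$ and $L$-Lipschitz in $\mu\in(\mathcal P_2(\mathbb R^d),W_2)$ and in $x$.
- $(\mathbf A_2)$ The room $\Omega\subset\mathbb R^d$, $d\ge2$, is the closure of a bounded Lipschitz domain.

We say that $\boldsymbol C$ *has speed $M$* if it is $M$-Lipschitz in the Hausdorff distance and its values are compact $r$-prox-regular sets, for some $r>0$ independent of $t$. The radius $r$ is not prescribed.

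**Moving obstacles.** Let $\mathcal S_M$ be the set of all solutions of (1.1) for all families $\boldsymbol C(t)\subset\Omega$ of speed $M$. For $V\in\mathbb R^d$ put

$$
K_M(V)=\operatorname{conv}\{v:\ |v\cdot(V-v)|\le M|V-v|\}.
$$

Let $\mathcal R_M$ be the set of continuous curves $\rho:[0,T]\to\mathcal P(\Omega)$ that satisfy

$$
\partial_t\rho_t+\nabla\cdot(v_t\rho_t)=0,\qquad v_t(x)\in K_M\big(\mathscr V(\rho_t)(x)\big) \tag{1.2}
$$

for some Borel field $v$.

**Theorem 1.1.** *Let $M>0$.*

1. *The set $\mathcal R_M$ is compact in $C([0,T];\mathcal P(\Omega))$ and equals the closure of $\mathcal S_M$.*
2. *Let $\rho\in\mathcal R_M$, and suppose that $\vartheta=\rho_0$ has no atoms and $\vartheta(\partial\Omega)=0$. Then $\rho$ is a limit of solutions $\rho^n\in\mathcal S_M$ with $\rho^n_0=\vartheta(\,\cdot\,|A_n)$, where $\vartheta(A_n)\to1$.*

In (2) the obstacles initially cover a vanishing fraction of the crowd. They do not depend on the positions of individual agents.

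The set $K_0(V)$ is the ball $\{|v|^2\le v\cdot V\}$. For $M\le2|V|$, the largest component of a vector of $K_M(V)$ along $V$ is $|V|+M^2/(4|V|)$. Thus even slow obstacles can accelerate a fast crowd, and this is the exact amount.

**Fixed obstacles.** A fixed obstacle cannot separate two agents who follow the same streamline, and in the plane it cannot make streams cross. We show that for congestion models these are the only additional restrictions. Let $B$ be the closed unit ball of $\mathbb R^{d-1}$. We assume:

- $(\mathbf A_3)$ The set $\Omega$ is prox-regular and $\mathscr V(\mu)(q)=a(\mu,q)w(q)$, where $a\ge0$ and $w$ are bounded and Lipschitz. On $\Omega$ we have $w=\nabla h/|\nabla h|^2$, for a smooth $h$ without critical points in $\Omega$.
- $(\mathbf A_4)$ The *passage* $\Omega\cap\{0\le h\le\ell\}$ equals $\Phi([0,\ell]\times B)$. Here $\Phi$ is a smooth diffeomorphism defined near $[0,\ell]\times B$, with $h(\Phi(x,y))=x$ and $\Phi^{-1}(\Omega)=\{|y|\le1\}$.

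The length of $w$ is only a normalization, since scalar factors can be absorbed into $a$. The direction field in the congestion example of [17] has this form, with $h=-x_1\exp(x_1^2/2+x_2^2)$.

Let $\Theta_s$ be the semiflow of $\dot\gamma\in w(\gamma)-N_\Omega(\gamma)$. We also assume:

- $(\mathbf A_5)$ The initial measure $\vartheta$ is carried by $\Omega\cap\{h\le0\}$. For $\vartheta$-a.e. $p$, the path $\Theta_s(p)$ first reaches $\{h=0\}$ at a point $\Phi(0,z(p))$ with $|z(p)|<1$.

Put $\nu=z_\sharp\vartheta$ and fix $S\ge T\sup a$. Let $\mathcal C$ be the class of compact prox-regular sets $C\subset\Omega$ that contain $\Omega\setminus\{0<h<\ell\}$. Let $\rho^C$ be the solution of (1.1) with $\boldsymbol C\equiv C$ and $\rho_0=\vartheta$.

**Definition.** A *route* is a Lipschitz path $g:[0,S]\to\Omega$ that starts at a point $\Phi(0,z(g))$, satisfies $|\dot g|^2\le\dot g\cdot w(g)$ a.e., and follows $\Theta$ once $h(g)>\ell$. A *design* is a probability measure $\pi$ on routes with $z_\sharp\pi=\nu$ such that, for $\pi\otimes\pi$-a.e. $(g,g')$:

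1. if $z(g)=z(g')$, then $g=g'$;
2. if $d=2$ and $z(g)<z(g')$, then $g$ *lies below* $g'$: at each level $x\in[0,\ell]$ reached by both, the $y$-coordinate of $g$ is at most that of $g'$.

Given a design, an agent starting at $p$ follows $\Theta$ to the entrance. It then follows a route drawn from $\pi$ conditioned on $z(g)=z(p)$. It runs along the resulting path $\gamma$ by its own clock:

$$
\dot s(t)=a\big(\rho_t,\gamma(s(t))\big),\qquad s(0)=0,\qquad \rho_t=\operatorname{Law}\gamma(s(t)). \tag{1.3}
$$

We shall see that (1.3) defines a unique curve $\rho^\pi$.

**Theorem 1.2.** *Under $(\mathbf A_3)$–$(\mathbf A_5)$, the set $\{\rho^\pi:\pi\text{ is a design}\}$ is compact in $C([0,T];\mathcal P(\Omega))$ and equals the closure of $\{\rho^C:C\in\mathcal C\}$.*

Here the initial measure is exactly $\vartheta$, and it may have atoms.

**Braess's paradox.** Take the straight corridor $\Omega=[-\ell_0,\ell_1]\times[-1,1]$, with $h=x$, $w=(1,0)$ and the exit at $x=\ell$. Let $\ell_1>T>2\ell+\ell_0$, and let $\vartheta$ be carried by $[-\ell_0,0]\times(-1,1)$. Following [10], set

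$$
a(\mu,q)=\psi\big(\kappa\,\omega(\eta*\mu(q))\big),\qquad\kappa>0.
$$

The data are as follows:

- $\psi\in C^2$ is positive and nonincreasing, with $\psi(0)=1$ and $\psi'(0)=-1$;
- $\omega\in C^2$ satisfies $\omega(0)=0$ and $\omega'>0$ on $(0,\infty)$;
- $\eta$ is smooth and radial, vanishes for $|q|\ge R$, and has negative radial derivative for $0<|q|<R$.

The speed law and the kernel of the congestion example in [17] are of this type. The mean evacuation time, truncated at $T$, is

$$
\mathcal E(C)=\int_0^T\rho^C_t(\{x\le\ell\})\,dt .
$$

Without interaction no obstacle can reduce it. Write $p=(\xi,z)$ and $\beta=\omega'(\eta*\vartheta)$, and let $\vartheta_z$ be the conditional law of $p$ given $z$. Define

$$
G(z,x)=\iint\partial_y\eta(p-p')\Big[\beta(p)(\ell-x)+\beta(p')(\ell-x+\xi-\xi')_+\Big]\,d\vartheta(p')\,d\vartheta_z(p).
$$

**Theorem 1.3.**

1. *As $\kappa\to0$,*
$$
\inf_{C\in\mathcal C}\mathcal E(C)=\mathcal E(\Omega)-\frac{\kappa^2}{4}\int\!\!\int_0^\ell G(z,x)^2\,dx\,d\nu(z)+o(\kappa^2).
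$$
*The integral is positive whenever $\ell>R$ and $(\vartheta\otimes\vartheta)\{|p-p'|<R,\ z\ne z'\}>0$.*
2. *For every $\kappa$ we have $\mathcal E(\Omega)\big/\inf_{\mathcal C}\mathcal E\le1/\psi(\kappa\,\omega(\eta(0)))$. The right-hand side is the supremum of this ratio over all crowds, corridor lengths and horizons.*

So the paradox has no threshold. It occurs for all small $\kappa$ as soon as agents on different streamlines interact. To leading order, the optimal obstacles guide the crowd along the curves $y=z-\frac\kappa2\int_0^xG(z,\cdot)$. We know of no earlier proof of the paradox in a two-dimensional macroscopic crowd model.

For Theorem 1.1 we gather the crowd into small clusters and put each cluster on a thin track. A travelling kink in the track pushes the cluster, and slowly moving switches let tracks cross in the plane. For Theorem 1.2 we build narrow channels and convert waiting into fast oscillations of the channel.

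The idea of relaxing a shape problem through microstructure comes from optimal design [1]. The travel time along a channel is a Kropina length, known from Zermelo navigation [19]. As in [17], agents are points. Our constructions use this, and we make no claim about models with a density constraint.

**Structure of the paper.** Section 2 collects the tools. Theorems 1.1 and 1.2 are proved in Sections 3 and 4. Section 5 applies them to environment optimization, and Section 6 proves Theorem 1.3.

## 2 Preliminaries

### 2.1 Notation

The closed unit ball of $\mathbb R^d$ is $\boldsymbol B$, and $A^\circ$ is the interior of $A$. Paths carry the uniform distance. Probability measures on a compact metric space carry the distance $W_2$, which metrizes weak convergence.

### 2.2 Prox-regular sets and sweeping processes

For compact sets, prox-regularity is a local property. It holds for convex sets, smooth arcs and $C^{1,1}$ domains. It is preserved by diffeomorphisms, with a radius controlled by the $C^2$ norms of the map and its inverse [15, §4]. We need two more local models.

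A *filleted cross* consists of two transversal lines in the plane, with the four corners filled up to small circles tangent to both lines. Its complement is a union of four disjoint convex sets with $C^{1,1}$ boundaries, so it is prox-regular.

A *spindle* is a set $A=\{(s,y)\in\mathbb R\times\mathbb R^{d-1}:|y|\le g(s)\}$ with $0\le g\in C^{1,1}$. For $q,q'\in A$, the point $q+t(q'-q)$ lies within $t\operatorname{Lip}(g')|q'-q|^2$ of $A$. Letting $t\downarrow0$ gives
$$
n\cdot(q'-q)\le\operatorname{Lip}(g')\,|n|\,|q'-q|^2\qquad\text{for all }n\in N_A(q).
$$
Hence $A$ is prox-regular, with a radius depending only on $\operatorname{Lip}(g')$.

We use three known facts about a family $\boldsymbol C$ of speed $M$.

- **(S1)** Let $W(t,x)$ be continuous, bounded by $L$ and Lipschitz in $x$. Every point of $\boldsymbol C(0)$ starts a unique trajectory of $\dot x\in W(t,x)-N_{\boldsymbol C(t)}(x)$. Its speed is at most $2L+M$. It depends in a Lipschitz way on the initial point and on $W$ in the uniform norm [14].
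- **(S2)** Every measure supported in $\boldsymbol C(0)$ starts a unique solution of (1.1). Its velocity is bounded by $2L+M$, and it depends in a Lipschitz way on the initial measure [17, Theorem 1.1].
- **(S3)** A curve solves (1.1), or (1.2), if and only if it is the family of time marginals of a probability measure on paths that solve the corresponding differential inclusion with the field $\mathscr V(\rho_t)$. One direction is the superposition principle [2, Theorem 8.2.1]. For the other, average the velocities of the paths through a point and use convexity.

### 2.3 Attainable velocities

**Lemma 2.1.** *A trajectory in (S1) satisfies $|\dot x\cdot(W-\dot x)|\le M|W-\dot x|$ a.e.*

**Proof.** Fix a time at which $\dot x$ exists and $n=W-\dot x\in N_{\boldsymbol C(t)}(x(t))$. For small $\sigma$ of either sign, $x(t+\sigma)$ is within $M|\sigma|$ of $\boldsymbol C(t)$. The proximal normal inequality gives $\sigma\,n\cdot\dot x\le M|\sigma||n|+o(\sigma)$. ∎

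**Lemma 2.2.** *We have*
$$
\{v:|v\cdot(V-v)|\le M|V-v|\}=\{(V\cdot e)e+u:\ |e|=1,\ u\perp e,\ |u|\le M\}.
$$
*The set $K_M(V)$ is compact and contains $M\boldsymbol B$. Moreover, $d_H(K_M(V),K_{M'}(V'))\le|V-V'|+|M-M'|$.*

**Proof.** If $v=(V\cdot e)e+u$, then $V-v\perp e$, so $v\cdot(V-v)=u\cdot(V-v)$.

Conversely, let $v\ne V$ satisfy the inequality, and put $n=(V-v)/|V-v|$ and $u=(v\cdot n)n$. Then $|u|\le M$, and $v-u$ is the projection of $V$ onto $n^\perp$. Take $e\perp n$ parallel to this projection. For $v=V$, take $e$ parallel to $V$ and $u=0$. The remaining assertions follow from the two descriptions. ∎

By convexity, $v+\alpha\boldsymbol B\subset K$ implies $v+(\alpha-\alpha')\boldsymbol B\subset K'$ for compact convex sets with $d_H(K,K')\le\alpha'\le\alpha$. Thus inclusions that hold with a margin survive small perturbations.

### 2.4 Sampling

**Lemma 2.3.** *Let $X$ be a compact metric space, $z:X\to\mathbb R^k$ a continuous map, and $\pi\in\mathcal P(X)$. Suppose that $\nu=z_\sharp\pi$ is concentrated on an open set $U$, and that $z(g)=z(g')$ implies $g=g'$ for $\pi\otimes\pi$-a.e. pair.*

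*Then for every $\delta>0$ there are finitely many disjoint closed balls $Q_i\subset U$ of radii less than $\delta$, and points $g_i$ with $z(g_i)\in Q_i$, such that $\nu(\bigcup Q_i)>1-\delta$ and*
$$
\sum\nu(Q_i)\delta_{g_i}\rightharpoonup\pi\qquad\text{as }\delta\to0 .
$$
*The points $g_i$, and the pairs $(g_i,g_j)$ with $i\ne j$, can be chosen outside given null sets of $\pi$ and $\pi\otimes\pi$.*

**Proof.** The Vitali–Besicovitch covering theorem gives the balls, and we discard those of measure zero. Draw the $g_i$ independently with laws $\pi(\,\cdot\,|z\in Q_i)$. Almost surely they avoid the given null sets.

For $f\in C(X)$, the mean of $\sum\nu(Q_i)f(g_i)$ is within $\delta\|f\|_\infty$ of $\int f\,d\pi$. Its variance is at most
$$
\frac12\iint_{|z(g)-z(g')|\le2\delta}(f(g)-f(g'))^2\,d\pi\,d\pi ,
$$
which tends to $0$ by the hypothesis on pairs. The random measures therefore converge in probability, and we select suitable realizations. ∎

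## 3 Moving obstacles

### 3.1 Finitely many agents

Fix masses $m_i>0$ with $\sum_{i=1}^Nm_i=1$. For agents at positions $x_1,\dots,x_N$, write $V_i=\mathscr V(\sum_jm_j\delta_{x_j})(x_i)$.

**Proposition 3.1.** *Let $y_i:[0,T]\to\Omega^\circ$ be Lipschitz paths with $y_i(t)\ne y_j(t)$ for $i\ne j$. Suppose that, for some $\alpha\in(0,M)$,*
$$
\dot y_i+\alpha\boldsymbol B\subset K_M(V_i)\quad\text{a.e. along these paths.} \tag{3.1}
$$
*Then there are a family $\boldsymbol C(t)\subset\Omega^\circ$ of speed $M$ and a solution $\sum m_i\delta_{x_i(t)}$ of (1.1), with $x_i(0)=y_i(0)$ and $x_i$ arbitrarily close to $y_i$. Near each $x_i(0)$, the set $\boldsymbol C(0)$ is a smooth arc having $x_i(0)$ as an inner point.*

**Proof.** **1. Removing the zeros of the field.** Extend the paths by constants to $[0,T+1]$. This preserves (3.1). The curves $t\mapsto V_i(t)$ are Lipschitz and $d\ge2$, so there are arbitrarily small vectors $u_0$ lying on none of them.

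Pass to the frame moving with velocity $u_0$. The field becomes $\mathscr V-u_0$, with a harmless Lipschitz dependence on time. By Lemma 2.2, for small $u_0$ condition (3.1) holds in this frame with $\alpha/2$ and $M-|u_0|$ in place of $\alpha$ and $M$. A family of speed $M-|u_0|$ in this frame has speed $M$ in the original one. The sets built below lie near the traces of the paths, so they stay in $\Omega^\circ$. We may therefore assume that $V_i(t)\ne0$.

**2. Tracks.** For $V\neq0$ and controls $p\in\mathbb R^d$, $q\in M\boldsymbol B^\circ$, let $e$ be the unit vector along $V+p-(p\cdot V)V/|V|^2$. Put
$$
F(V,p,q)=(V\cdot e)e+q-(q\cdot e)e .
$$
Then $V\cdot e>0$, and the values of $F$ are dense in the set described in Lemma 2.2.

Restrict the controls to $|p|\le n$, $|q|\le M-1/n$. By Dini's theorem, the convex hulls of the values converge to $K_M(V)$, locally uniformly in $V\ne0$. Hence, for large $n$, $(y_i)$ is a relaxed trajectory of the Lipschitz system $\dot x_i=F(V_i,p_i,q_i)$. By the Filippov–Ważewski theorem [4, Ch. 2, §4], it is a uniform limit of ordinary trajectories with the same initial point. Approximating the controls in $L^1$, we may take them smooth.

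Call a *track* an immersed $C^1$ arc, with unit tangent $\tau$ and a continuous unit field $e$ along it such that $\tau\cdot e>0$. Let agent $i$ move on track $i$ according to
$$
\dot x_i=\frac{V_i\cdot e}{\tau\cdot e}\,\tau . \tag{3.2}
$$
Call this motion *admissible* if at all times
$$
V_i\cdot e>0,\qquad|\dot x_i-(\dot x_i\cdot e)e|<M. \tag{3.3}
$$

The trajectories just obtained form an admissible motion on their own traces, with $\tau$ and $e$ Lipschitz. On $[0,T+\frac12]$, solutions of (3.2) and their derivatives depend continuously on the arcs (in $C^1$) and on $e$ (uniformly). Admissibility and the absence of collisions therefore persist under small perturbations.

So we may take the tracks smooth and in general position, keep their starting points, and prolong them slightly backwards. For $d\ge3$ they are then disjoint embedded arcs. For $d=2$ they have finitely many transversal double points, none of which is a starting point or an endpoint. Near each double point we may assume that both strands are straight and that $e$ is constant on each.

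The agents move forward and never collide. Hence the two passages through a double point occur at different times. We increase $T$ slightly if it is such a time.

**3. Switches ($d=2$).** Place a double point at the origin, and consider one passage through it. Let $V_*$ and $\bar e$ be the values of $V_i$ and $e$ at that moment. Use orthonormal coordinates $(s,y)$ with first axis along $\bar e$. The strand is a line $y=k_0s$, and $V_*$ has some slope $k_1$. By (3.3), $k_0$ belongs to the open interval
$$
I=\{k:(V_*\cdot\bar e)|k|<M\}.
$$

Choose a smooth odd function $f$ and a number $s_1>0$ such that:

- $f(s)=k_1s$ near $0$, and $f(s)=k_0s$ for large $|s|$;
- $f'$ lies between $0$ and $k_1$ on $[0,s_1]$, and vanishes near $s_1$;
- $f'\in I$ on $[s_1,\infty)$.

This is possible because $I$ is open and contains $0$ and $k_0$. Make the graph of $f$ a track by setting $e=\tau$ for $|s|\le s_1$ and $e=\bar e$ elsewhere. The motion on this track in the constant field $V_*$ is admissible.

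The graph is the image of the strand under a diffeomorphism $\Xi$ that fixes the origin. We take for $\Xi$ the time-one map of the compactly supported field $(0,(f(s)-k_0s)\chi(y))$, where $\chi=1$ on a large interval.

Let $X$ be the filleted cross formed by the two strands. Take the fillets so small that the filled part of $\Xi(X)$ lies well inside a disc in which the graph is the line $y=k_1s$ and $e=\tau$. In this disc, let the agent obey the sweeping process in $\Xi(X)$. On the straight pieces outside the filled part, this agrees with (3.2). In the constant field $V_*$ the agent goes straight through the junction. By (S1), it reaches the correct outgoing branch in every field sufficiently close to $V_*$.

Do this for both passages, with the same $X$, obtaining $\Xi_1$ and $\Xi_2$. For small $\lambda$, insert $\lambda\Xi_1(X)$ at the double point. During a fixed time interval strictly between the passages, deform it into $\lambda\Xi_2(X)$ using the two flows. The speed of this deformation is $O(\lambda)$. If there is only one passage before time $T$, no deformation is needed, and if there is none we insert $\lambda X$. Treat all double points in this way, and call the resulting network $\Gamma(t)$.

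As $\lambda\to0$, each passage lasts a time $O(\lambda)$, during which the field is $V_*+o(1)$. Between passages the original equations (3.2) hold. Apply Gronwall's lemma successively between the finitely many passages. For small $\lambda$, the modified motion exists, is admissible outside the junction discs, and is close to the original one. Fix such a $\lambda$. For $d\ge3$, let $\Gamma(t)$ be the union of the tracks.

**4. Kinks.** Let $\tau_i(t)$ and $e_i(t)$ be the values of $\tau$ and $e$ at agent $i$. Put
$$
b_i=\frac{e_i}{\tau_i\cdot e_i}-\tau_i\perp\tau_i ,
$$
with $b_i=0$ in the junction discs. Choose $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=0$, $\varphi'(0)=1$ and $|\varphi'|\le1$. Choose a cutoff $0\le\chi\le1$ supported in $\boldsymbol B$ and equal to $1$ near $0$. Define
$$
H_t(q)=q+\sum_i\varepsilon\,\varphi\Big(\frac{(q-x_i)\cdot\tau_i}{\varepsilon}\Big)\,\chi\Big(\frac{q-x_i}{\sqrt\varepsilon}\Big)\,b_i,
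\qquad \boldsymbol C(t)=H_t(\Gamma(t)).
$$

For small $\varepsilon$ the summands have disjoint supports. Whenever $b_i\neq0$, the ball $x_i+\sqrt\varepsilon\boldsymbol B$ meets $\Gamma(t)$ in a single motionless smooth arc, away from its endpoints. In this ball, $H_t$ maps each line parallel to $b_i$ to itself, with derivative $1+O(\sqrt\varepsilon)$. Hence $H_t$ is a diffeomorphism. For fixed $\varepsilon$ and $\lambda$, the sets $\boldsymbol C(t)$ are images of one prox-regular set under diffeomorphisms with uniform $C^2$ bounds. They are therefore uniformly prox-regular.

We have $H_t(x_i)=x_i$. Outside the junction discs, the tangent to $\boldsymbol C(t)$ at $x_i$ is $\tau_i+b_i$, which is parallel to $e_i$. By (3.2), $(V_i-\dot x_i)\cdot e_i=0$, so $V_i-\dot x_i\in N_{\boldsymbol C(t)}(x_i)$. Inside the discs this inclusion holds by construction. Thus $\sum m_i\delta_{x_i}$ solves (1.1).

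**5. The speed of $\boldsymbol C$.** At a point of the $i$-th kink, put $k=\varphi'\chi\in[-1,1]$. The tangent direction there is $\tau_i+kb_i+O(\sqrt\varepsilon)$, and
$$
\partial_tH_t=-k|\dot x_i|\,b_i+O(\sqrt\varepsilon).
$$
Up to $O(\sqrt\varepsilon)$, the component of $\partial_tH_t$ normal to the arc has length
$$
\frac{|\dot x_i|\,|kb_i|}{\sqrt{1+k^2|b_i|^2}}\le\frac{|\dot x_i|\,|b_i|}{\sqrt{1+|b_i|^2}}=|\dot x_i-(\dot x_i\cdot e_i)e_i| .
$$
By (3.3) and compactness, this is less than $M$ with a uniform margin.

The tangential component can be removed by reparametrizing the arc. The switches move with speed $O(\lambda)$, away from the kinks. So, for small $\varepsilon$, every point of $\boldsymbol C(t)$ can be followed in both directions of time with speed at most $M$. Hence $\boldsymbol C$ has speed $M$. ∎

### 3.2 Gathering the crowd

**Lemma 3.2.** *Let $Q_i\subset\Omega^\circ$ be finitely many disjoint closed balls, with centres $p_i$ and radii less than $\delta$. Let $\Gamma\subset\Omega^\circ$ be a compact prox-regular set which, near each $p_i$, is a smooth arc with inner point $p_i$.*

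*For every $\varrho>0$ there are $t_0\le2\delta/M$ and a family $\boldsymbol C(t)\subset\Omega$, $0\le t\le t_0$, of speed $M$, such that $\bigcup Q_i\subset\boldsymbol C(0)$ and $\boldsymbol C(t_0)=\Gamma$. For any field as in (S1), every trajectory starting in $Q_i$ ends within $\varrho$ of $p_i$.*

**Proof.** Near $p_i$, use a chart $(s,y)$ in which $p_i=0$ and $\Gamma=\{y=0\}$. Let $\zeta$ be a nonzero even bump function supported in $\{1<|s|<2\}$. For small $\lambda$ and large $k$, put
$$
g(s)=(\lambda^2-s^2)_+^2,\qquad f(s)=\lambda\,\zeta(s/\lambda)\sin(ks)\,(1,0,\dots,0).
$$
For $0\le c\le1$, let $\Gamma_c$ be obtained from $\Gamma$ by replacing the arc near each $p_i$ with $\{|y-cf(s)|\le cg(s)\}$. These sets are sheared spindles, so they are prox-regular uniformly in $c$. Also $\Gamma_0=\Gamma$.

The set $\Gamma_1$ contains a small ball about $p_i$ that does not depend on $k$. The spindle containing this ball is joined to the rest of $\Gamma_1$ only by two arcs, whose lengths tend to infinity with $k$.

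Let $\Psi_t$ be the flow of a smooth field of norm at most $M$, radial about each $p_i$ and supported in disjoint balls of $\Omega^\circ$ slightly larger than the $Q_i$. Choose it, independently of $k$, so that $\Psi_{\delta/M}$ maps each small ball onto a superset of $Q_i$. Set
$$
\boldsymbol C(t)=\Psi_{\delta/M-t}(\Gamma_1),\qquad 0\le t\le\delta/M .
$$
Afterwards pass from $\Gamma_1$ to $\Gamma_0$ through the sets $\Gamma_c$, with speed $M$. This takes a time $O(\lambda)$.

A trajectory $x(t)$ starting in $Q_i$ has speed at most $2L+M$. During the first phase, $\Psi_{\delta/M-t}^{-1}(x(t))$ is a path in $\Gamma_1$ that starts in the small ball, and its length is bounded independently of $k$. For large $k$ it cannot traverse either connecting arc. Hence $x$ is within $O(\lambda)$ of $p_i$ at the end of the first phase, and so also at the end of the second. It remains to choose $\lambda$ small. ∎

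### 3.3 Proof of Theorem 1.1

**1.** Lemma 2.1 and (S3) give $\mathcal S_M\subset\mathcal R_M$.

Let $\rho^n\in\mathcal R_M$ be represented by path measures $\Pi_n$. The paths are equi-Lipschitz, so along a subsequence $\Pi_n\rightharpoonup\Pi$ and $\rho^n\to\rho$ uniformly. Every path in $\operatorname{spt}\Pi$ is a uniform limit of solutions of $\dot\gamma\in K_M(\mathscr V(\rho^n_t)(\gamma))$. The sets $K_M(V)$ are convex and continuous in $V$, so the limit path solves the limiting inclusion. Thus $\mathcal R_M$ is compact.

**2.** Let $\rho\in\mathcal R_M$ be represented by $\Pi$. Put $\gamma^\varepsilon(t)=\gamma((1-\varepsilon)t)$ and $\rho^\varepsilon_t=\rho_{(1-\varepsilon)t}$. Since $M\boldsymbol B\subset K_M$, for $\Pi$-a.e. $\gamma$ we have
$$
\dot\gamma^\varepsilon+\varepsilon M\boldsymbol B\subset K_M\big(\mathscr V(\rho^\varepsilon_t)(\gamma^\varepsilon)\big).
$$

By $(\mathbf A_2)$, there is a smooth field whose flow $\Psi_\sigma$ maps $\Omega$ into $\Omega^\circ$ for small $\sigma>0$. Take $\sigma\ll\varepsilon$, and take a discrete measure $\sum m_i\delta_{\gamma_i}$ on such paths, sufficiently close to $\Pi$. The paths $y_i=\Psi_\sigma\circ\gamma_i^\varepsilon$ then satisfy (3.1).

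Since $d\ge2$, generic small translations of these paths remove all collisions. Proposition 3.1 now gives an element of $\mathcal S_M$ close to $\rho$. This proves (1).

**3.** Under the hypotheses of (2), choose the $\gamma_i$ and balls $Q_i$ by Lemma 2.3, with $z(\gamma)=\gamma(0)$ and $U=\Omega^\circ$. The condition on pairs holds because $\vartheta$ has no atoms. Put $A=\bigcup Q_i$ and $m_i=\vartheta(Q_i)/\vartheta(A)$.

Precede each $y_i$ by a short transit in $\Omega^\circ$. It goes from the centre $p_i$ of $Q_i$ to $\gamma_i(0)$, and then along the flow to $\Psi_\sigma(\gamma_i(0))$. The transits can have speed at most $M/2$ and a common duration $O(\sigma+\delta)$, so (3.1) is preserved.

Remove collisions by adding $tv_i$ to the $i$-th path, with small generic $v_i$. This works because the sets $\{(y_i(t)-y_j(t))/t:t>0\}$ are Lebesgue null. Proposition 3.1 gives a family $\boldsymbol C$ and a solution close to $\rho$ that starts from $\sum m_i\delta_{p_i}$.

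Precede this family by the one in Lemma 3.2, with $\Gamma=\boldsymbol C(0)$, and start from $\vartheta(\,\cdot\,|A)$. At time $t_0=O(\delta)$ the crowd is within $\varrho$ of $\sum m_i\delta_{p_i}$ in $W_2$. The later part of the family does not depend on $\varrho$. By (S2), for small $\varrho$ the crowd then follows the discrete solution, delayed by $t_0$, as closely as we wish. Letting $\delta$, $\sigma$ and $\varepsilon$ tend to zero in this order proves (2). ∎

## 4 Fixed obstacles

Throughout this section we assume $(\mathbf A_3)$–$(\mathbf A_5)$. By Lemma 2.1 with $M=0$, the trajectories of
$$
\dot\gamma\in w(\gamma)-N_C(\gamma) \tag{4.1}
$$
satisfy $|\dot\gamma|^2=\dot\gamma\cdot w=|w|^2\frac{d}{ds}h(\gamma)$. In particular, $h$ is nondecreasing along them. The same holds along routes. Routes are $\|w\|_\infty$-Lipschitz, and they form a compact set $\mathcal G$, because $\{|v|^2\le v\cdot w\}$ is convex and $\Theta$ is continuous.

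### 4.1 Change of time

**Lemma 4.1.** *Let $\Pi$ be a probability measure on $\|w\|_\infty$-Lipschitz paths $[0,S]\to\Omega$. Then (1.3), with $\gamma$ distributed according to $\Pi$, determines a unique curve, which depends continuously on $\Pi$. If $\Pi$ is the law of the trajectories of (4.1) with initial law $\vartheta$, this curve is $\rho^C$.*

**Proof.** Solve the clock equation for given curves $\rho,\tilde\rho$ and paths $\gamma,\tilde\gamma$. Gronwall's lemma gives
$$
|\gamma(s(t))-\tilde\gamma(\tilde s(t))|\le c\Big(\|\gamma-\tilde\gamma\|_\infty+\int_0^tW_2(\rho_{t'},\tilde\rho_{t'})\,dt'\Big).
$$
Integrate against an optimal coupling of two path measures. Picard iteration then gives existence and uniqueness, and Gronwall's lemma gives continuity.

Normal cones are invariant under multiplication by $a\ge0$. So if $\gamma$ solves (4.1), then $t\mapsto\gamma(s(t))$ solves the inclusion with the field $aw$. The last assertion follows from (S3) and (S2). ∎

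**Lemma 4.2.** *The map $\pi\mapsto\rho^\pi$ is continuous on designs.*

**Proof.** Let $\sigma(p)$ be the entrance time of $\Theta_s(p)$. The full path of an agent is
$$
\gamma_{p,g}(s)=\Theta_{\min(s,\sigma(p))}(p)+g\big((s-\sigma(p))_+\big)-g(0).
$$
Let $f$ be a bounded Lipschitz function of paths, and put $\hat f(z,g)=\int f(\gamma_{p,g})\,d\vartheta_z(p)$. The mean of $f$ under the path law is $\int\hat f(z(g),g)\,d\pi(g)$.

The map $z\mapsto\hat f(z,\cdot)\in C(\mathcal G)$ is bounded and measurable, so it can be approximated in $L^1(\nu)$ by continuous maps. All designs have the same marginal $\nu$, so the integral is continuous in $\pi$. Now apply Lemma 4.1. ∎

### 4.2 Routes as graphs

For $Y\in H^1(0,\ell;B)$ put
$$
\Lambda[Y](x)=\frac{\big|\frac d{dx}\Phi(x,Y(x))\big|^2}{|w(\Phi(x,Y(x)))|^2}\ge1 .
$$
This is a uniformly positive definite quadratic form in $(1,Y')$, with coefficients smooth in $(x,Y)$. In the straight corridor, $\Lambda[Y]=1+Y'^2$.

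Let $\mathfrak t\ge\Lambda[Y]\,dx$ be a finite measure on $[0,\ell]$, and put $X(s)=\inf\{x:\mathfrak t([0,x])\ge s\}$. Let $g[Y,\mathfrak t]$ be the path that equals $\Phi(X(s),Y(X(s)))$ up to time $\mathfrak t([0,\ell])$ and then follows $\Theta$. We write $g[Y]$ when $\mathfrak t=\Lambda[Y]\,dx$.

**Lemma 4.3.**

1. *The routes are exactly the paths $g[Y,\mathfrak t]$ restricted to $[0,S]$.*
2. *If $d=2$, routes $g_1,\dots,g_N$, each lying below all the later ones, can be represented with $Y_1\le\dots\le Y_N$ on $[0,\ell]$.*
3. *If $Y_n\to Y$ uniformly and $\mathfrak t_n\rightharpoonup\mathfrak t$ on $[0,\ell]$, then $g[Y_n,\mathfrak t_n]\to g[Y,\mathfrak t]$ uniformly on $[0,S]$.*

**Proof.** **1.** For a route $g$, put $X=h\circ g$. The Cauchy–Schwarz inequality gives
$$
|g(s)-g(s')|^2\le\|w\|_\infty^2\,|s-s'|\,|X(s)-X(s')| .
$$
So in the passage the route traces the graph of a function $Y$ on some interval $[0,b]$. The sums $\sum|Y(x_{j+1})-Y(x_j)|^2/(x_{j+1}-x_j)$ are bounded over all partitions, hence $Y\in H^1$.

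For motion along this graph, the route inequality is equivalent to $\Lambda[Y](X)\dot X\le1$. This says that the image $\mathfrak t$ of Lebesgue measure under $X$ dominates $\Lambda[Y]\,dx$. If $b<\ell$, extend $Y$ and put $\mathfrak t=\Lambda[Y]\,dx$ on $(b,\ell]$. The extension affects only times after $S$.

Conversely, $g[Y,\mathfrak t]$ is Lipschitz by Cauchy–Schwarz, and the same equivalence shows that it is a route.

**2.** Extend the functions in order of decreasing $b_i$. On $[b_i,\ell]$, take the constant $Y_i(b_i)$. Truncate it from below by the already extended functions of smaller index, and from above by those of larger index. This preserves the order and membership in $H^1$.

**3.** The $1$-Lipschitz inverse distribution functions converge uniformly. The exit times and exit points converge too. ∎

### 4.3 Channels

**Lemma 4.4.** *Suppose that $C$ is locally the channel $\{|y-y_0(x)|\le r(x)\}$, with $r>0$, $|y_0'|\le A$ and $r'\ge-A$. Then trajectories of (4.1) satisfy $\dot x\ge c(A)>0$ there.*

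**Proof.** If $\dot\gamma=w$, then $\dot x=1$. Otherwise $\dot\gamma$ is the projection of $w$ onto $n^\perp$, where $n$ is the Euclidean gradient of $|y-y_0(x)|-r(x)$, and $w\cdot n>0$. Since $w\cdot\nabla x=1$, this last inequality bounds $r'$ from above in terms of $A$. Thus $|n|$ is bounded.

The component of $n$ orthogonal to $w$ is bounded below, because $w$ is parallel to $\nabla x$ and $\Phi$ is a diffeomorphism. Finally, $\dot x=|\dot\gamma|^2/|w|^2$ is the squared sine of the angle between $w$ and $n$. ∎

In particular, $\Theta$ leaves the level $h=\ell$ immediately. Hence, for every $C\in\mathcal C$, trajectories follow $\Theta$ from that level on. Let $g^C_z$ be the trajectory of (4.1) that starts at $\Phi(0,z)$.

**Proposition 4.5.** *There is a constant $c$, depending only on the geometry and on $S$, with the following property for small $\delta$. Let $Q_1,\dots,Q_N\subset B^\circ$ be disjoint closed balls of radii less than $\delta$, and let $g_i$ be routes with $z_i=z(g_i)\in Q_i$. If $d=2$, suppose that $z_i<z_j$ implies that $g_i$ lies below $g_j$. Then some $C\in\mathcal C$ satisfies*
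$$
\|g^C_z-g_i\|_\infty\le c\delta\qquad\text{for all } i \text{ and all } z\in Q_i .
$$

**Proof.** **1. Making room at the entrance.** Write $g_i=g[Y_i,\mathfrak t_i]$, with the $Y_i$ ordered if $d=2$. Let $\iota$ map $[0,\ell]$ affinely and increasingly onto $[3\delta,\ell]$. Put $\hat Y_i=z_i$ on $[0,3\delta]$ and $\hat Y_i=Y_i\circ\iota^{-1}$ on $[3\delta,\ell]$.

Uniform positive definiteness gives $\Lambda[\hat Y_i](\iota x)\,\iota'\le(1+c\delta)\Lambda[Y_i](x)$. Therefore
$$
\hat{\mathfrak t}_i=\mathbf 1_{[0,3\delta)}\Lambda[\hat Y_i]\,dx+(1+c\delta)\,\iota_\sharp\mathfrak t_i=\Lambda[\hat Y_i]\,dx+\mathfrak m_i ,
$$
where $\mathfrak m_i\ge0$ is carried by $[3\delta,\ell]$. The route $\hat g_i=g[\hat Y_i,\hat{\mathfrak t}_i]$ is within $O(\delta)$ of $g_i$, uniformly in $i$ and $N$. Indeed, positions, and times up to $S$, have changed by $O(\delta)$, and the exit point is the same.

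**2. Separating the curves and removing the waiting.** Enlarge the $Q_i$ to concentric balls $Q_i'\subset B^\circ$ that are still disjoint and have radii $r_i<\delta$.

Mollify all the $\hat Y_i$ with one kernel. Then replace each resulting function $Y$ by $(1-\lambda)Y+\lambda z_i$, with small $\lambda>0$. For $d=2$ the curves are now strictly ordered. For $d\ge3$ we make their graphs disjoint by adding small generic constant vectors, which is possible because a smooth curve in $\mathbb R^{d-1}$ is a null set.

We obtain smooth functions $\tilde Y_i$ with values in $B^\circ$ and disjoint graphs. They are constant on $[0,2\delta]$ and arbitrarily close to $\hat Y_i$ in $H^1$.

For $A_i\in C_c^\infty(2\delta,\ell)$, put
$$
Z_i=\tilde Y_i+k^{-1}A_i(x)\sin(kx)\,(1,0,\dots,0).
$$
As $k\to\infty$, we have $Z_i\to\tilde Y_i$ uniformly and
$$
\Lambda[Z_i]\rightharpoonup\Lambda[\tilde Y_i]+\tfrac12A_i^2\,\frac{|\partial_{y_1}\Phi|^2}{|w|^2}.
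$$
By the choice of $A_i$, the last term can approximate $\mathfrak m_i$ weakly. By Lemma 4.3(3), we can therefore arrange that $\|g[Z_i]-\hat g_i\|_\infty\le\delta$. We can also arrange that the graphs of the $Z_i$ are disjoint and lie in $B^\circ$, and that $Z_i$ is constant on $[0,2\delta]$ with value in $(Q_i')^\circ$.

**3. The obstacle.** Let $\chi$ be a smooth cutoff with $\chi=1$ on $[0,\delta]$, $\chi=0$ on $[2\delta,\ell]$, and $|\chi'|\le2/\delta$. Let
$$
\varphi_\varepsilon(x)=\varepsilon-\sqrt{\varepsilon^2-(\varepsilon-x)^2}\quad\text{on }[0,\varepsilon],
$$
and $\varphi_\varepsilon=0$ for $x\ge\varepsilon$. Denote the centre of $Q_i$ by $o_i$. At level $x$, let the $i$-th channel be the ball with centre and radius
$$
Z_i(x)+\chi(x)(o_i-Z_i(0)),\qquad\varepsilon+\chi(x)(r_i-\varepsilon)+\varphi_\varepsilon(x)+\varphi_\varepsilon(\ell-x).
$$
Let $C$ be the union of these channels with $\Omega\setminus\{0<h<\ell\}$.

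For $x\le2\delta$ the $i$-th channel lies within $\varepsilon$ of $Q_i'$. For $x\geq 2\delta$ it lies within $2\varepsilon$ of $Z_i(x)$. So for small $\varepsilon$ the channels are disjoint and avoid the side walls. The quarter circles $\varphi_\varepsilon$ join them to the faces $x=0$ and $x=\ell$ in a $C^{1,1}$ way. Locally, $C$ is thus $\Omega$, a $C^{1,1}$ domain, or a diffeomorphic image of a convex set. Hence $C\in\mathcal C$.

**4. Travel times.** For small $\varepsilon$, an agent entering at $z\in Q_i$ moves freely up to level $\varepsilon$. On $[\varepsilon,2\delta]$, the centre and the radius have slopes at most $2$. By Lemma 4.4, the agent reaches level $2\delta$ in time $O(\delta)$, with a constant independent of the routes.

On $[2\delta,\ell-\varepsilon]$ use the coordinates $\Psi(x,u)=\Phi(x,Z_i(x)+u)$, $|u|\le\varepsilon$. The vector $e=\partial_x\Psi$ is tangent to the wall of the channel. Therefore $\dot\gamma\cdot e=w\cdot e=|w|^2$, that is,
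$$
\frac{|e|^2}{|w|^2}\,\dot x+b(x,u)\cdot\dot u=1,\qquad b=\frac{(\partial_u\Psi)^{\mathsf T}e}{|w|^2}.
$$
Replacing $u$ by $0$ in the coefficients causes an error $O(\varepsilon)$. The first coefficient then becomes $\Lambda[Z_i]$, and
$$
b(x,0)\cdot\dot u=\frac d{ds}\big(b(x,0)\cdot u\big)+O(\varepsilon).
$$
Integrating, we find that the time needed to pass from level $2\delta$ to level $x$ is $\int_{2\delta}^x\Lambda[Z_i]+O(\varepsilon)$. By Lemma 4.4, the final stretch $[\ell-\varepsilon,\ell]$ takes time $O(\varepsilon)$.

The constants in these $O(\varepsilon)$ terms depend on $Z_i$, but $\varepsilon$ is chosen last. After the exit, use the Lipschitz continuity of $\Theta$. We obtain $\|g^C_z-g[Z_i]\|_\infty=O(\delta)$, which completes the proof. ∎

### 4.4 Proof of Theorem 1.2

**1. Every obstacle gives a design.** For $C\in\mathcal C$, let $\pi^C$ be the law of $g^C_z$ when $z$ has law $\nu$. Each $g_z^C$ is a route, and condition (1) in the definition of a design is clear.

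In the plane, two routes that change order must pass through a common point. By forward uniqueness for (4.1), they have the same trace from that point on, which is a contradiction. So condition (2) holds as well. Before the entrance, trajectories in $C$ follow $\Theta$. Lemma 4.1 therefore gives $\rho^{\pi^C}=\rho^C$.

**2. The designs form a compact set.** Let designs $\pi_n$ converge weakly to $\pi$. Then $z_\sharp\pi=\nu$.

Over an atom $z_0$ of $\nu$, the measure $\pi_n$ equals $\nu(\{z_0\})\delta_{g_n}$. A limit point $g$ of the $g_n$ satisfies $\pi\ge\nu(\{z_0\})\delta_g$, and this accounts for all the mass of $\pi$ over $z_0$. Since $\nu\otimes\nu$ charges the diagonal only at atoms, condition (1) follows.

Suppose that a pair of routes violates condition (2) at some level. It then also violates it at a slightly lower level, which all nearby routes reach. So the set of violating pairs is open. It is null for every $\pi_n\otimes\pi_n$, and hence for $\pi\otimes\pi$.

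**3. The designs $\pi^C$ are dense.** Given a design $\pi$, apply Lemma 2.3 with $U=B^\circ$, choosing the pairs $(g_i,g_j)$ to satisfy condition (2). Then apply Proposition 4.5. For a Lipschitz function $f$ on $\mathcal G$,
$$
\Big|\int f\,d\pi^C-\sum\nu(Q_i)f(g_i)\Big|\le c\delta\operatorname{Lip}(f)+\delta\|f\|_\infty .
$$
Thus $\pi^C\rightharpoonup\pi$ as $\delta\to0$. The theorem now follows from Lemma 4.2. ∎

The obstacle can moreover be given arbitrarily small volume. Add to $C$ a smooth compact subset of the obstacle that fills almost all of it. No agent visits this new part.

## 5 Application to environment optimization

For a cost $J$ on $C([0,T];\mathcal P(\Omega))$, consider the optimal values
$$
J_{\rm mov}=\lim_{\varepsilon\downarrow0}\inf\{J(\rho):\rho\in\mathcal S_M,\ \|\rho_0-\vartheta\|_{TV}\le\varepsilon\},\qquad J_{\rm fix}=\inf_{C\in\mathcal C}J(\rho^C).
$$
For the first we assume that $\vartheta$ is as in Theorem 1.1(2). For the second we assume $(\mathbf A_3)$–$(\mathbf A_5)$.

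**Theorem 5.1.** *If $J$ is continuous, then*
$$
J_{\rm mov}=\min\{J(\rho):\rho\in\mathcal R_M,\ \rho_0=\vartheta\},\qquad J_{\rm fix}=\min\{J(\rho^\pi):\pi\text{ is a design}\}.
$$
*For any continuous function $f$, both identities also hold for the evacuation cost $J(\rho)=\rho_T(\{f<b\})$, for all but countably many $b$. If $J$ is upper semicontinuous, the second identity holds with an infimum.*

**Proof.** The assertions for continuous and upper semicontinuous costs follow directly from Theorems 1.1 and 1.2.

The evacuation cost is lower semicontinuous. So the relaxed minimum $j(b)$ is attained and does not exceed the original value. On the other hand, $\rho_T(\{f\le b\})$ is upper semicontinuous, so the original value is at most $j(b')$ for every $b'>b$. The two values therefore agree at every continuity point of the monotone function $j$. ∎

Suppose that $\operatorname{spt}\vartheta=\Omega\cap\{h\le0\}$ and $\ell>S$. Then no agent reaches level $\ell$, and Step 1 of Section 4.4 applies to every prox-regular $C\subset\Omega$ with $\vartheta(C)=1$. In this case $J_{\rm fix}$ is the limit, as $r\downarrow0$, of the minima in [17, Theorem 5.1].

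## 6 Braess's paradox

We now prove Theorem 1.3, taking $S=T$. By the Portmanteau theorem and Fatou's lemma, $\mathcal E$ is upper semicontinuous. By Theorem 5.1 it suffices to minimize it over designs.

**1. Delay and deflection.** Fix a design, and regard an agent as a random pair $(p,g)$ with $p=(\xi,z)$. Primes denote an independent copy, and $\mathbb E'$ is the expectation over that copy. Write the agent's path as
$$
\gamma(s)=(\xi+s-\Delta(s),\ z+U(s)).
$$
The route inequality reads $\dot U^2\le(1-\dot\Delta)\dot\Delta$. In particular, the delay $\Delta$ is nondecreasing. Put
$$
D=\min(\Delta(T),\ell),\qquad A=\mathbb ED .
$$
Since $\Delta(T)\le T$, we have $\Delta=O(D)$ and $U=O(\sqrt D)$. All constants below are independent of $\kappa$ and of the design.

Let $u(\sigma)$, $0\le\sigma\le\ell$, be the lateral displacement of the route at its own time $\sigma$. Extend $u$ by constants to $\mathbb R$. Then
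$$
\int_0^\ell\dot u^2\le D,\qquad U(s)=u(s+\xi)+O(D). \tag{6.1}
$$
For the second estimate, note that after route time $\ell$ both the remaining distance to the exit and the remaining delay are $O(D)$. Cauchy–Schwarz then bounds the remaining lateral displacement by $O(D)$.

**2. Comparison with the empty corridor.** Let $s(t)$ and $s^0(t)$ be the clocks of the agent under the design and in the empty corridor. Both equal $t+O(\kappa)$. Put $\delta s=s-s^0$. The two positions differ by $\delta X=(\delta s-\Delta(s),U(s))$.

Since $|\delta\dot s|\le c\kappa(|\delta X|+\mathbb E|\delta X|)$, Gronwall's lemma gives
$$
|\delta s|+|\delta\dot s|=O\big(\kappa(\sqrt D+\sqrt A)\big),\qquad|\delta X|=O(\sqrt D+\kappa\sqrt A). \tag{6.2}
$$
The position in the empty corridor is $p+(t,0)+O(\kappa)$. Taylor's formula therefore gives
$$
\delta\dot s(t)=-\kappa\beta(p)\,\mathbb E'\big[\partial_y\eta(p-p')\big(u(t+\xi)-u'(t+\xi')\big)\big]+r(t), \tag{6.3}
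$$
where
$$
\mathbb E\sup_t|r(t)|=O(\kappa A+\kappa^{3/2}\sqrt A).
$$
Indeed, the longitudinal terms, the quadratic terms, the $O(\kappa)$ errors in the coefficients and the error in (6.1) contribute $O(\kappa A+\kappa^2\sqrt A)$ in expectation. Replacing $u(s(t)+\xi)$ by $u(t+\xi)$ changes $u$ by $O(\sqrt{\kappa D})$, by (6.1).

**3. Exit times.** The exit time $t_0$ in the empty corridor satisfies $s^0(t_0)=\ell-\xi$. Define $t_*$ by $s(t_*)=\ell-\xi+D$. Since $T>2\ell+\ell_0$, we have $t_*<T$ for small $\kappa$.

The time spent in $\{x\le\ell\}$ under the design is at least $t_*$, with equality if $\Delta(T)\le\ell$. Since $\dot s=1+O(\kappa)$,
$$
t_*-t_0=(1+O(\kappa))\,(D-\delta s(t_0)),\qquad t_0=\ell-\xi+O(\kappa).
$$

Integrate (6.3) over $[0,\ell-\xi]$, using
$$
\int_0^{\ell-\xi}u'(t+\xi')\,dt=\int_0^\ell\dot u'(\sigma)(\ell-\sigma+\xi'-\xi)_+\,d\sigma
$$
and the same identity for $u$, with $\xi'=\xi$. In the term containing $u'$, interchange the two agents and use that $\partial_y\eta$ is odd. Since $p$ and $g$ are independent given $z$, we obtain
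$$
\mathbb E(t_*-t_0)=A+\kappa\,\mathbb E\int_0^\ell G(z,\sigma)\dot u(\sigma)\,d\sigma+O(\kappa A+\kappa^{3/2}\sqrt A). \tag{6.4}
$$

**4. The optimal gain.** We have $\kappa^{3/2}\sqrt A\le\sqrt\kappa A+\kappa^{5/2}$. Let $\|G\|$ be the norm in $L^2(\nu\otimes dx)$. By (6.1) and (6.4), every design satisfies
$$
\mathcal E(\pi)-\mathcal E(\Omega)\ge\mathbb E\int_0^\ell\big[(1-c\sqrt\kappa)\dot u^2+\kappa G\dot u\big]\,d\sigma-c\kappa^{5/2}\ge-\frac{\kappa^2}4\|G\|^2-O(\kappa^{5/2}).
$$

Conversely, let $\varphi(z,x)$ be smooth, with $\varphi(z,0)=0$ and $\varphi=0$ near $z=\pm1$. For small $\kappa$, the routes $g[z+\kappa\varphi(z,\cdot)]$ are ordered and stay in the corridor, so they form a design. For this design,
$$
D=\kappa^2\int_0^\ell\varphi_x^2\,dx,\qquad\dot u=\kappa\varphi_x+O(\kappa^3).
$$
Hence (6.4) gives
$$
\mathcal E(\pi)-\mathcal E(\Omega)=\kappa^2\iint(\varphi_x^2+G\varphi_x)\,dx\,d\nu+O(\kappa^{5/2}).
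$$
Since $\nu(\{\pm1\})=0$, the functions $\varphi_x$ can approximate $-G/2$ in $L^2(\nu\otimes dx)$. This proves the expansion in (1).

**5. Positivity.** For $0<x<\ell-R$, the positive part in the definition of $G$ can be dropped. Symmetrizing in $p$ and $p'$ gives
$$
-\frac d{dx}\int z\,G(z,x)\,d\nu(z)=\frac12\iint(\beta(p)+\beta(p'))\,(z-z')\,\partial_y\eta(p-p')\,d\vartheta\,d\vartheta .
$$
We have $\beta>0$ on $\operatorname{spt}\vartheta$. The integrand is therefore nonpositive, and it is negative when $|p-p'|<R$ and $z\ne z'$. Under the stated hypothesis the right-hand side is negative, so $G\ne0$. This completes the proof of (1).

**6. The largest ratio.** Put $\psi_N=\psi(\kappa\,\omega(\eta(0)/N))$. In the empty corridor every agent advances with speed at least $\psi_1$. No fixed obstacle makes it advance faster than $1$. This proves the inequality in (2).

For sharpness, take $N$ agents of equal mass at the points $(0,\varepsilon i/N)$, and take $T$ large. As $\varepsilon\to0$, Lemma 4.1 shows that their evacuation time in the empty corridor tends to $\ell/\psi_1$.

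Consider the design in which agent $i$ waits at the entrance until its clock shows $i\lambda$, where $\lambda=2R/\psi_1$, and then goes straight. By Lemma 4.1 and upper semicontinuity, it suffices to estimate the cost of the limiting paths with $\varepsilon=0$.

In this limit all clock rates lie in $[\psi_1,\psi_N]$, and the waiting agents share one clock. At least a time $\lambda$ passes between successive departures. So when an agent leaves, its predecessor is at least $2R$ ahead. An agent at distance at least $R$ from all others moves with the maximal speed $\psi_N$. By induction, these gaps never shrink.

Every agent therefore exits by time $(N+1)\lambda/\psi_1+\ell/\psi_N$. Letting $\ell\to\infty$ shows that the supremum of the ratios is at least $\psi_N/\psi_1$. Finally, $\psi_N\to1$ as $N\to\infty$. ∎
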